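\documentclass[abstract]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\D}{D}
\DeclareMathOperator{\sn}{sn}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\title{Exact and native continuum limits of \\ pluri-Lagrangian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Vermeeren's continuum limit relates discrete and continuous pluri-Lagrangian (Lagrangian multiform) systems up to a truncation error. We construct a limit that is exact. For a class of consistent quad equations containing the whole ABS list, it gives a Lagrangian 2-form whose critical fields restrict to lattice solutions without any error. Conversely, every bounded, uniformly non-degenerate lattice solution with sufficiently close parameters is such a restriction. The limit has one discrete variable, which can be exchanged for a second field. The continuous Lagrangian is obtained by differentiating with respect to the lattice parameters, and it contains no alien derivatives. This part of the construction also works for forms of any degree in Vermeeren's original setting, where it answers a question of his for evolutionary hierarchies.
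\end{abstract}

\section{Introduction}

Consistent lattice equations and hierarchies of commuting flows share a variational description, in which the Lagrangian is a $d$-form and the action is critical on every $d$-dimensional surface. This \emph{pluri-Lagrangian} or \emph{Lagrangian multiform} principle was found by Lobb and Nijhoff \cite{LN} for equations from the list of Adler, Bobenko and Suris (ABS) \cite{ABS}. For its further development see \cite{BS,BPS,Su,SuV,XNL}.

Vermeeren \cite{V1} linked the discrete and continuous principles by embedding the lattice in multi-time with Miwa variables and applying the Euler--Maclaurin formula to the action. His main theorem states that a continuous field is critical if and only if its restrictions to the embedded lattices are critical up to an error of a given order in the lattice parameters. In \cite{V2} he applied it to most of the ABS list. The method has four limitations, each of which is noted in \cite{V1}.
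\begin{enumerate}
\item The series involved are formal, so the correspondence is only asymptotic.
\item A discrete solution need not come from a continuous one.
\item The system must first be rewritten, case by case, so that the expansion of its Lagrangian has positive degree in every parameter.
\item The coefficient $\cL_{ij}$ of the limit contains \emph{alien} derivatives, taken with respect to times other than $t_i$ and $t_j$. It is asked in \cite{V1} whether some other limit avoids them.
\end{enumerate}
Our main result, Theorem \ref{thm-main}, removes all four for a class of quad equations that includes every ABS equation, on bounded non-degenerate solutions with nearby parameters. We make two changes to the method. First, we expand around a generic value of the lattice parameter. The limit then keeps one discrete variable, like the Toda lattice, and a fully continuous version with two fields follows from it (Corollary \ref{cor-two}). Second, we replace the Euler--Maclaurin formula by differentiation with respect to the parameters. The second change works in every degree $d$ and also in the embedding of \cite{V1}. It answers the question in item 4 whenever the limit hierarchy is evolutionary (Lemma \ref{lemma-boundary} and Theorem \ref{thm-native}).

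Several ingredients are known. Limits that keep one direction discrete were used by Wiersma and Capel \cite{WC} and, for a Lagrangian 1-form, in \cite{YLN}. The ABS equations are B\"acklund transformations of Volterra-type lattices \cite{AS,LPSY}, and Vekslerchik \cite{Vek} wrote the B\"acklund transformation of the Volterra hierarchy as a Miwa shift combined with a lattice shift. Generating commuting flows from two B\"acklund transformations with nearby parameters is the Gardner method of Rasin and Schiff \cite{Ra,RS}. Sleigh and Vermeeren \cite{SlV} developed semi-discrete 2-forms and constructed them for the Toda and semi-discrete potential KdV systems. Multiforms for generating PDEs were given in \cite{XNL} and recently in \cite{NZZ}. We also use the description of a Lagrangian by data on the solution space \cite{CS,Dr} and the double zero criterion \cite{PV,SNC}. What we add is the exact interpolation theorem and the passage from a discrete Lagrangian form to a continuous one without alien derivatives.

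Section \ref{sec-pluri} fixes the setting. Section \ref{sec-miwa} treats the limit on the level of equations and Section \ref{sec-lag} on the level of Lagrangian forms. Section \ref{sec-ex} applies the results to 1-forms and to the ABS list.

\section{Pluri-Lagrangian systems}
\label{sec-pluri}

Fields take values in $\C^s$. Discrete fields are written in upper case and continuous ones in lower case. By $\delta$ we denote the exterior derivative with respect to the field variables. It acts on the coefficients of a discrete or differential form, so it commutes with the operators $\Delta$ and $\d$ below.

\subsection{Discrete pluri-Lagrangian systems}

Each direction $\fe_i$ of the lattice carries a parameter $\lambda_i$ and a shift $T_{\lambda_i}$. We write $U_i = T_{\lambda_i}U$, and $U_J = T_J U$ for the field shifted once in each direction of a set $J$. A discrete $d$-form $L(\lambda_1,\ldots,\lambda_d)$ is a function of the parameters and of the $U_J$ with $J \subset \{1,\ldots,d\}$, skew-symmetric under permutations of the directions. Its exterior derivative is
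\begin{equation}\label{Delta}
\Delta L = \sum_{k=1}^{d+1} (-1)^{k-1} (T_{\lambda_k} - 1)\, L(\lambda_1,\ldots,\widehat{\lambda_k},\ldots,\lambda_{d+1}) .
\end{equation}
A field is \emph{critical} if it satisfies the \emph{corner equations} $\partial \Delta L/\partial U_J = 0$, that is, $\delta \Delta L = 0$ \cite{BPS}.

For $d=2$ we consider quad equations written as
\begin{equation}\label{quad}
U_j = F(U,U_i,U_{ij};\lambda_i,\lambda_j),
\end{equation}
where $F$ is holomorphic near $\Omega \times \{(0,0)\}$ for an open set $\Omega \subset (\C^s)^3$. The origin of the parameter is the value around which we expand. Equation \eqref{quad} defines a \emph{flip}, which replaces a path $(x,y,z)$ with edge parameters $(\lambda,\mu)$ by the path $(x,F(x,y,z;\lambda,\mu),z)$ with edge parameters $(\mu,\lambda)$.

\begin{defi}
Equation \eqref{quad} is \emph{regular} if the flip is an involution and $F(x,y,z;\lambda,\lambda) = y$. It is \emph{consistent} if the two sequences of three flips that reverse the order of the parameters on a path with three edges give the same result whenever both are defined.
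\end{defi}

\begin{defi}\label{def-lag}
A regular equation \eqref{quad} is \emph{Lagrangian} if there is a holomorphic $\psi(x,y;\lambda)$, with invertible $\psi_y$, such that for $\vartheta(\lambda_i) = \psi(U,U_i;\lambda_i) \cdot \delta U$ the form $\Delta\vartheta$ is $\delta$-closed on solutions.
\end{defi}

In that case we have, on solutions,
\begin{equation}\label{pair}
\delta \ell = \Delta \vartheta
\end{equation}
for a local primitive $\ell(U,U_i,U_{ij};\lambda_i,\lambda_j)$, which can be taken holomorphic also at $\lambda_i = \lambda_j$. Its symmetric part depends only on the parameters. We subtract it, so that $\ell$ is skew-symmetric.

Definition \ref{def-lag} covers the usual three-leg Lagrangians
\[ L = A(U,U_i;\lambda_i) - A(U,U_j;\lambda_j) + B(U_i,U_j;\lambda_i,\lambda_j). \]
With $\psi = \partial A/\partial U$, the identity $\delta L = \Delta \vartheta$ consists of the three-leg forms of the equation centered at $U_i$ and $U_j$. Thus $\ell$ is the value of $L$ on solutions, up to a function of the parameters. Solutions are critical for $L$ because $\Delta^2 = 0$.

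The functions $\psi$ and $\ell$ often contain logarithms, see \cite{RV}. We allow them to be multivalued, provided $\delta\vartheta$ is single-valued.

\subsection{Continuous pluri-Lagrangian systems}

A continuous field depends on times $\bt = (t_1,t_2,\ldots)$, with total derivatives $\D_1,\D_2,\ldots$. In the \emph{semi-discrete} case it is a sequence $u = (u_m)_{m \in \Z}$, and $T$ is the shift $u_m \mapsto u_{m+1}$. In the \emph{fully continuous} case there is no index $m$ and $T = \id$. We treat both at once by putting $\D_0 = T-1$ and
\[ \cL = \sum_{I = \{i_1 < \ldots < i_d\}} \cL_I[u] \,\d t_{i_1} \wedge \ldots \wedge \d t_{i_d}, \qquad \d\cL = \sum_{i \geq 0} \d t_i \wedge \D_i \cL , \]
where all indices start at $0$ and each $\cL_I$ depends on finitely many shifts and derivatives of $u$. A field is \emph{critical} if $\delta\d\cL = 0$ holds on it everywhere. This is equivalent to the multi-time Euler--Lagrange equations, and to criticality of the action on all surfaces. See \cite{SuV,SNC2} for the continuous case and \cite[Section 3]{SlV} for semi-discrete 2-forms. (The backward difference used in \cite{SlV} amounts to shifting the coefficients $\cL_{0j}$.)

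We regard $d-1$ directions as space directions, namely $I_0 = \{1,\ldots,d-1\}$ if $T = \id$ and $I_0 = \{0,\ldots,d-2\}$ otherwise. Following \cite{V1}, we call $\cL$ \emph{native} if each $\cL_I$ contains only derivatives in the directions $I \cup I_0$.

\section{Miwa variables}
\label{sec-miwa}

Let $[\lambda] = (\lambda, \lambda^2/2, \lambda^3/3, \ldots)$. We restrict a continuous field to the lattice by
\begin{equation}\label{miwa}
U(\bn) = u_{|\bn|}\big(\boldsymbol{\tau} + \bt(\bn)\big), \qquad \bt(\bn) = \sum_i n_i [\lambda_i], \qquad |\bn| = \sum_i n_i .
\end{equation}
For $T = \id$ this is the Miwa correspondence of \cite{Mi,V1}, up to a rescaling of the times. In both cases the lattice shifts have the expansion
\begin{equation}\label{shift}
T_\lambda = T \exp \sum_{k \geq 1} \frac{\lambda^k}{k} \D_k .
\end{equation}

For $T = \id$ this expansion diverges in general. For the linear quad equation studied in \cite{V1}, the field $v = T_\lambda u$ satisfies $v - u = \frac{\lambda}{2}\D_1(u+v)$, so $v = u + 2\sum_{k \geq 1} (\lambda/2)^k \D_1^k u$. If $u$ is analytic in $t_1$, this converges for some $\lambda \neq 0$ only when $u$ is entire of exponential type. We will show that the semi-discrete expansion converges, starting from a general fact about commuting maps.

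Let $M$ be a subset of a complex Banach space and $M_r$ its open $r$-neighborhood. Given $\rho > 0$, we take as multi-time the Banach space
\[ \TT = \Big\{ \bt \;\Big|\; \|\bt\| = \sum_{k \geq 1} |t_k| \rho^{1-k} < \infty \Big\} . \]
Note that $\|[\lambda]\| \leq 2|\lambda|$ for $|\lambda| \leq \rho/2$. A \emph{box} in $\Z^N$ is a product of finite or infinite intervals.

\begin{prop}\label{prop-maps}
Let $\Psi_\lambda(w)$ be holomorphic for $w \in M_{4r}$ and $|\lambda| < 2\rho$, with $\|\Psi_\lambda(w) - w\| \leq C|\lambda|$ and $4C\rho \leq r$. Assume that $\Psi_\lambda \circ \Psi_\mu = \Psi_\mu \circ \Psi_\lambda$ on $M_{3r}$. Define vector fields $X_k$ by
\[ X(\lambda) = \sum_{k \geq 1} \lambda^{k-1} X_k = (\Psi_\lambda')^{-1} \partial_\lambda \Psi_\lambda , \]
where the prime denotes the derivative with respect to $w$.
\begin{enumerate}[$(a)$]
\item On $M_{2r}$ the $X_k$ commute and satisfy $\|X_k\| \leq 4C\rho^{1-k}$.
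\item A holomorphic map $u$ from an open set $\cO \subset \TT$ to $M_r$ solves the hierarchy
\begin{equation}\label{hier}
\D_k u = X_k(u), \qquad k \geq 1,
\end{equation}
if and only if $u(\bt + [\lambda]) = \Psi_\lambda(u(\bt))$ for all $\bt \in \cO$ and all small $\lambda$.
\item Let $\sum_{i=1}^N |\lambda_i| < \rho/8$, let $\mathcal{B} \subset \Z^N$ be a box, and let $w: \mathcal{B} \to M$ satisfy $w(\bn + \fe_i) = \Psi_{\lambda_i}(w(\bn))$. Let $\cO$ be the union of the open balls of radius $\rho/4$ around the points $\bt(\bn)$, $\bn \in \mathcal{B}$. Then there is a unique solution $u: \cO \to M_r$ of \eqref{hier} with $u(\bt(\bn)) = w(\bn)$ for all $\bn \in \mathcal{B}$.
\end{enumerate}
\end{prop}

The set $\cO$ in $(c)$ contains the convex hull of the embedded box.

\begin{proof}
$(a)$ On $M_{3r}$, Cauchy's estimates give $\|\Psi_\lambda' - \id\| \leq \frac12$, and $\|\partial_\lambda \Psi_\lambda\| \leq 2C$ for $|\lambda| \leq \rho$. Hence $\|X(\lambda)\| \leq 4C$ for $|\lambda| \leq \rho$, which bounds the coefficients $X_k$.

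Let $w \in M_{2r}$. Differentiating the commutation relation in $\lambda$ and in $w$, we find
\[ \Psi_\mu'(\Psi_\lambda w)\, \partial_\lambda\Psi_\lambda(w) = (\partial_\lambda \Psi_\lambda)(\Psi_\mu w), \qquad
\Psi_\mu'(\Psi_\lambda w)\, \Psi_\lambda'(w) = \Psi_\lambda'(\Psi_\mu w)\, \Psi_\mu'(w) . \]
Together they give
\begin{equation}\label{invariant}
X(\lambda) \circ \Psi_\mu = \Psi_\mu' \, X(\lambda).
\end{equation}
Differentiate \eqref{invariant} in $\mu$, using $\partial_\mu \Psi_\mu = \Psi_\mu' X(\mu)$, and also in $w$ along $X(\mu)$. The two left hand sides agree. Comparing the right hand sides gives $\Psi_\mu' [X(\lambda),X(\mu)] = 0$, so the $X_k$ commute.

$(b)$ Setting $\mu = \lambda$ in \eqref{invariant} gives $\partial_\lambda \Psi_\lambda = X(\lambda) \circ \Psi_\lambda$. If $u$ solves \eqref{hier}, then $u(\bt + [\sigma\lambda])$ and $\Psi_{\sigma\lambda}(u(\bt))$ both solve $\d y/\d\sigma = \lambda X(\sigma\lambda)(y)$ with the same initial value. They therefore agree at $\sigma = 1$ whenever $|\lambda| \leq \rho/2$ and the arc $\bt + [\sigma\lambda]$, $0 \leq \sigma \leq 1$, lies in $\cO$.

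Conversely, if the identity holds for small $\lambda$, then by analyticity it holds on a disk that is locally independent of $\bt$. Differentiating in $\lambda$ and then replacing $\bt$ by $\bt - [\lambda]$ gives $\sum_k \lambda^{k-1}\D_k u = X(\lambda)(u)$.

$(c)$ For $\|\bt\| < \rho$ the vector field $\sum_k t_k X_k$ has norm less than $r$. Its time-one flow starting from $w \in M$ therefore defines a holomorphic map $u_w$ from this ball to $M_r$. By $(a)$ it solves \eqref{hier}. On a convex set a solution is determined by its value at one point, as one sees by restricting to segments. So we must put $u(\bt) = u_{w(\bn)}(\bt - \bt(\bn))$ near $\bt(\bn)$, and it remains to show that these definitions agree.

Suppose that the balls of radius $\rho/4$ around $\bt(\bn)$ and $\bt(\bn')$ meet. Join $\bn$ to $\bn'$ by a lattice path in $\mathcal{B}$ whose vertices differ from points of the straight segment by at most $1$ in each coordinate. The images of these vertices, and the arcs between them, lie within distance $\rho/2 + 4\sum_i|\lambda_i| < \rho$ of $\bt(\bn)$. By the proof of $(b)$, the values $u_{w(\bn)}(\bt(\mathbf{k}) - \bt(\bn))$ obey the same recursion along the path as the $w(\mathbf{k})$.

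The recursion can be run in both directions, because $\Psi_\lambda$ is injective on $M_r$. Indeed, two points with the same image are at distance less than $r$, and $\Psi_\lambda - \id$ is $\frac12$-Lipschitz on the segment joining them. Thus the solution centered at $\bt(\bn)$ takes the value $w(\bn')$ at $\bt(\bn')$. The two solutions then agree on the intersection of their balls of radius $\rho$.
\end{proof}

A quad equation provides such maps on $\ell^\infty(\Z,\C^s)$. For a compact set $K \subset \Omega$, let
\[ M = \{ w \mid (w_{m-1},w_m,w_{m+1}) \in K \text{ for all } m \in \Z \} . \]

\begin{lemma}\label{lemma-quad}
Let Equation \eqref{quad} be regular and consistent. There are $r, C, \rho > 0$ such that for $w \in M_{4r}$ and $|\lambda| < 2\rho$ the system
\begin{equation}\label{row}
y_m = F(w_{m-1},w_m,y_{m+1};0,\lambda), \qquad m \in \Z,
\end{equation}
has exactly one solution $y = \Psi_\lambda(w)$ with $\|y - w\| \leq r$. The maps $\Psi_\lambda$ commute with $T$ and satisfy the assumptions of Proposition \ref{prop-maps}. The $m$-th component of $X_k(w)$ depends only on $w_{m-k},\ldots,w_{m+k}$. On $M_{3r}$ the maps $\Phi_\lambda = T\Psi_\lambda$ satisfy
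\begin{equation}\label{bianchi}
(\Phi_\mu w)_m = F\big(w_m, (\Phi_\lambda w)_m, (\Phi_\mu\Phi_\lambda w)_m; \lambda,\mu\big).
\end{equation}
\end{lemma}

\begin{proof}
Use the maximum norm on triples and choose $r$ so that $\Omega$ contains the closure of $K_{7r}$. By regularity, $|F(x,y,z;\lambda,\mu) - y| \leq C|\lambda - \mu|$ on $K_{7r}$ for small parameters. Choose $\rho$ so that this holds for $|\lambda|,|\mu| < 2\rho$ and $16C\rho \leq r$. Then a flip moves a vertex by at most $r/4$, and $\|F_z\| \leq \frac14$ on $K_{6r}$ by Cauchy's estimate.

The right hand side of \eqref{row} is thus a contraction of the closed ball of radius $r$ around $w$, with image within distance $C|\lambda|$ of $w$. Its iterates are bounded and have holomorphic components, so they are holomorphic in $(w,\lambda)$. The same holds for their uniform limit $\Psi_\lambda(w)$. By uniqueness $\Psi_\lambda$ commutes with $T$. By induction on $k$, the coefficient of $\lambda^k$ in $y_m$ depends only on $w_{m-1},\ldots,w_{m+k}$. The statement about $X_k$ then follows from $\Psi_\lambda' X(\lambda) = \partial_\lambda\Psi_\lambda$.

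To prove commutativity, let $w \in M_{3r}$ and put $v = \Phi_\lambda w$, $z = \Phi_\mu v$ and $\tilde v_m = F(w_m,v_m,z_m;\lambda,\mu)$. Consider the path $(w_m,w_{m+1},v_{m+1},z_{m+1})$ with parameters $(0,\lambda,\mu)$. Flipping the first, the second and again the first inner vertex gives
\[ (w_m,v_m,v_{m+1},z_{m+1}), \qquad (w_m,v_m,z_m,z_{m+1}), \qquad (w_m,\tilde v_m,z_m,z_{m+1}). \]
The other sequence of flips starts with $(w_m,w_{m+1},\tilde v_{m+1},z_{m+1})$. It stays within $K_{4r}$, so by consistency it ends with the same path. Its last two flips read
\[ \tilde v_m = F(w_m,w_{m+1},\tilde v_{m+1};0,\mu), \qquad z_m = F(\tilde v_m,\tilde v_{m+1},z_{m+1};0,\lambda). \]
Since $\|\tilde v - Tw\| < r$ and $\|z - T\tilde v\| < r$, uniqueness gives $\tilde v = \Phi_\mu w$ and $z = \Phi_\lambda \tilde v$. This proves \eqref{bianchi} and $\Phi_\mu\Phi_\lambda = \Phi_\lambda\Phi_\mu$.
\end{proof}

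\section{Continuum limits of Lagrangian forms}
\label{sec-lag}

\subsection{Differentiating with respect to the lattice parameters}

Let $V$ be a vector space on which $T^{\pm1},\D_1,\D_2,\ldots$ act as commuting operators. By a discrete $p$-form with values in $V$ we now mean a skew-symmetric element of $V[[\lambda_1,\ldots,\lambda_p]]$, with $\Delta$ defined by \eqref{Delta} and \eqref{shift}. For a series $f(\lambda)$ put
\[ \kappa_0 f = \text{coefficient of } \lambda^0 \text{ in } f, \qquad
\kappa_i f = \text{coefficient of } \lambda^{i-1} \text{ in } T_\lambda^{-1}\partial_\lambda f \quad (i \geq 1). \]
For a discrete $p$-form $f$, let $\kappa f$ be the differential $p$-form with coefficients $\kappa_{i_1} \cdots \kappa_{i_p} f$, where $\kappa_{i_k}$ acts on the variable $\lambda_k$.

\begin{lemma}\label{lemma-kappa}
The map $\kappa$ is a bijection from discrete to differential forms, and $\kappa\Delta = \d\kappa$. This identity also holds for series with poles of finite order at $\lambda_k = 0$.
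\end{lemma}

\begin{proof}
By \eqref{shift} we have $T_\lambda^{-1}\partial_\lambda T_\lambda = \sum_{i \geq 1} \lambda^{i-1}\D_i$. Hence
\[ \kappa_i \big( (T_\lambda - 1) v \big) = \D_i v \qquad \text{for all } i \geq 0 \]
if $v$ does not depend on $\lambda$. Apply this to the variable $\lambda_k$ in the $k$-th term of \eqref{Delta}. The operators acting on the other variables commute with $T_{\lambda_k}$, so we obtain $\kappa\Delta = \d\kappa$.

If $f = \sum_{i \geq 0} f_i\lambda^i$ and $i \geq 1$, then $\kappa_i f$ equals $i\,T^{-1}f_i$ plus terms in $f_1,\ldots,f_{i-1}$. So the transformation is invertible in each variable. It commutes with permutations of the variables and therefore restricts to a bijection on skew-symmetric series.
\end{proof}

A \emph{difference quotient} is a linear combination of the $U_J$, with coefficients rational in the parameters, that becomes a power series when we substitute $U_J = T_J u$. We call $L$ \emph{expandable} if it is a holomorphic function of the parameters and of finitely many difference quotients, near the values these take on the fields under consideration. The Lagrangians used in \cite{V1} are of this kind.

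\begin{thm}\label{thm-formal}
Let $L$ be an expandable discrete $d$-form. A field $u$ is critical for $\kappa L$ if and only if the discrete fields \eqref{miwa} satisfy the corner equations of $L$ to all orders in the parameters. If $u$ is holomorphic on an open subset of $\TT$, the corner equations then hold exactly for small parameters.
\end{thm}

\begin{proof}
Apply Lemma \ref{lemma-kappa} to the space of 1-forms in the field variables, modulo those whose coefficients vanish identically on $u$. Since $\delta\d\kappa L = \kappa\,\delta\Delta L$, the field $u$ is critical if and only if the series $\delta\Delta L$ vanishes on it.

Let $q$ be a common denominator of the difference quotients in $\Delta L$. Then the $P_J = q\, \partial\Delta L/\partial U_J$ are power series, and
\[ q\,\delta\Delta L = \sum_J P_J \cdot T_J\delta u . \]
So the corner equations imply criticality. Conversely, let the left hand side vanish on $u$. The coefficients of the pure $t_1$-derivatives of $\delta u$ give
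\[ \sum_J P_J \Big( \sum_{j \in J}\lambda_j \Big)^a = 0, \qquad a = 0,1,2,\ldots, \]
where in the semi-discrete case the sum runs over the sets $J$ of any fixed size. The linear forms $\sum_{j \in J}\lambda_j$ are distinct, so their Vandermonde determinant is nonzero and all $P_J$ vanish.

If $u$ is holomorphic, the series $T_J u$ converge. So do the difference quotients, because formal divisibility of convergent series implies analytic divisibility. The $P_J$ are then holomorphic functions of the parameters with vanishing Taylor series.
\end{proof}

If $T = \id$ and $L$ has positive degree in each parameter, the coefficients of $\kappa L$ with an index $0$ vanish. Theorem \ref{thm-formal} is then a version of the main theorem of \cite{V1} that holds to all orders. The form $\kappa L$ can still contain alien derivatives.

\subsection{Avoiding alien derivatives}

Let $\cA$ be the algebra of functions of $u$ and finitely many of its derivatives and shifts in the space directions. Suppose the limit of the lattice equation is an \emph{evolutionary} hierarchy $\D_k u = X_k(u)$. By this we mean that the $X_k$ are commuting derivations of $\cA$ that commute with $T$, with $X_k = \D_k$ for the continuous space directions. Put $X_0 = T-1$.

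On solutions, the role of $\D_k$ is played by $X_k$, which acts on functions in $\cA$ and, as a Lie derivative, on forms in the variables of $\cA$. For these objects $\Delta$ and $\kappa$ are defined with $X_k$ in place of $\D_k$, and we write $\bar\d = \sum_i \d t_i \wedge X_i$.

The limit is computed from a discrete $d$-form $\ell$ with values in $\cA$ and a discrete $(d-1)$-form $\vartheta$ with values in 1-forms, related by Equation \eqref{pair}. For three-leg Lagrangians, $\vartheta$ is given explicitly by Definition \ref{def-lag}. The next lemma, proved in Appendix \ref{app}, shows that it exists in general.

\begin{lemma}\label{lemma-boundary}
Let $L$ be an expandable discrete $d$-form whose corner equations hold to all orders by virtue of an evolutionary hierarchy, and let $\ell$ be its restriction to solutions. Then $\delta\ell = \Delta\vartheta$ for some $\vartheta$.
\end{lemma}

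Let $E_i$ be the vector that measures the defect in the $i$-th equation, defined by $\delta f(E_i) = \D_i f - X_i f$ for $f \in \cA$. Note that $E_i = 0$ for $i = 0$ and for $i \in I_0$. We call a 2-form in the variables of $\cA$ \emph{non-degenerate} if every vector in its kernel has zero component along the undifferentiated, unshifted field.

\begin{thm}\label{thm-native}
Let $\delta\ell = \Delta\vartheta$, where poles at $\lambda_k = 0$ are allowed, and put $g = \kappa\ell$ and $\theta = \kappa\vartheta$. Then the $d$-form
\begin{equation}\label{native}
\cL = g + \sum_i \d t_i \wedge \theta(E_i)
\end{equation}
is native and satisfies
\begin{equation}\label{double}
\d\cL = \kappa\Delta\ell + \sum_{i<j} \d t_i \wedge \d t_j \wedge \delta\theta(E_i,E_j),
\end{equation}
where $\kappa\Delta\ell$ has locally constant coefficients. Every solution of the hierarchy is critical for $\cL$. If $\delta\theta_{I_0}$ is non-degenerate, every critical field is a solution.
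\end{thm}

\begin{proof}
The coefficient $\cL_I$ contains time derivatives only through the $E_i$ with $i \in I$, so $\cL$ is native. Lemma \ref{lemma-kappa} gives
\begin{equation}\label{cpair}
\delta g = \bar\d\theta
\end{equation}
and $\bar\d g = \kappa\Delta\ell$. The latter is locally constant because $\delta\bar\d g = \bar\d^2\theta = 0$.

For any 1-form $\eta$ in the variables of $\cA$ we claim that
\begin{equation}\label{cartan}
\D_i\big(\eta(E_j)\big) - \D_j\big(\eta(E_i)\big) = (X_i\eta)(E_j) - (X_j\eta)(E_i) + \delta\eta(E_i,E_j).
\end{equation}
For $i = 0$ this holds because $E_0 = 0$ and $T$ commutes with $\D_j$ and $X_j$. For $i,j \geq 1$ it suffices to take $\eta = p\,\delta q$ with $p,q \in \cA$. Then
\[ \D_i\big(\eta(E_j)\big) = \big(X_i p + \delta p(E_i)\big)\,\delta q(E_j) + p\,\big( \D_i\D_j q - X_iX_j q - \delta(X_j q)(E_i) \big), \]
and skew-symmetrizing in $i$ and $j$ gives \eqref{cartan}. Applying it to the coefficients of $\theta$, we find
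\[ \d \sum_j \d t_j \wedge \theta(E_j) = -\sum_j \d t_j \wedge (\bar\d\theta)(E_j) + \sum_{i<j} \d t_i \wedge \d t_j \wedge \delta\theta(E_i,E_j) . \]
We also have $\d g = \bar\d g + \sum_j \d t_j \wedge \delta g(E_j)$. Adding the two and using \eqref{cpair} yields \eqref{double}. Up to a constant, $\d\cL$ is thus quadratic in the $E_i$, so $\delta\d\cL$ vanishes on solutions.

For the converse, take distinct $i,j \geq 1$ outside $I_0$. Since $E_k = 0$ for $k \in I_0$, the coefficient of $\d\cL$ with indices $I_0 \cup \{i,j\}$ is a constant plus $\pm\delta\theta_{I_0}(E_i,E_j)$. The variable $\D_i u$ and its space derivatives and shifts occur in it only through $E_i$, each in one component and with coefficient $1$. On a critical field the derivatives with respect to these variables vanish, which says that $E_j$ lies in the kernel of $\delta\theta_{I_0}$. Hence $\D_j u = X_j(u)$.
\end{proof}

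If $T = \id$, we discard the coefficients with an index $0$, which do not enter the equations for the others. Then $\cL$ is a native pluri-Lagrangian form in the sense of \cite{V1}. Equation \eqref{double} also shows that $\cL$ is closed on solutions if $\Delta\ell = 0$.

\subsection{The exact limit}

Consider a regular, consistent and Lagrangian quad equation. Fix a compact set $K \subset \Omega$ and let $M$, $r$, $C$, $\rho$, $\Phi_\lambda$ and $X_k$ be as in Lemma \ref{lemma-quad}. We evaluate the data of Definition \ref{def-lag} on a sequence $u$:
\begin{equation}\label{data}
\vartheta(\lambda) = \psi\big(u_0,(\Phi_\lambda u)_0;\lambda\big) \cdot \delta u_0, \qquad
\ell(\lambda,\mu) = \ell\big(u_0,(\Phi_\lambda u)_0,(\Phi_\mu\Phi_\lambda u)_0;\lambda,\mu\big).
\end{equation}
Their Taylor coefficients depend on finitely many $u_m$ and do not depend on $K$. If $\psi$ and $\ell$ are multivalued, we fix a branch of $\psi$ near each $(u_m,u_{m+1})$ and a primitive $\ell$ for each $m$, and let $T$ shift these choices too. This suffices because criticality is a condition at one value of $\bt$ at a time.

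\begin{thm}\label{thm-main}
Let $g = \kappa\ell$ and $\theta = \kappa\vartheta$ be computed from \eqref{data}, and let $\cL$ be the native 2-form with coefficients
\begin{equation}\label{Lij}
\cL_{ij} = g_{ij} + \theta_j(E_i) - \theta_i(E_j), \qquad 0 \leq i < j .
\end{equation}
\begin{enumerate}[$(a)$]
\item For a holomorphic field $u: \cO \to M_r$ on an open set $\cO \subset \TT$, the following are equivalent:
\begin{enumerate}[$(i)$]
\item $u$ is critical for $\cL$;
\item $u$ solves the hierarchy \eqref{hier};
\item for all $m$, all $\bt \in \cO$ and all small $\lambda,\mu$, the quad equation holds exactly:
\[ u_{m+1}(\bt + [\mu]) = F\big( u_m(\bt),\, u_{m+1}(\bt + [\lambda]),\, u_{m+2}(\bt + [\lambda] + [\mu]);\, \lambda,\mu \big). \]
\end{enumerate}
\item Let $\mathcal{B} \subset \Z^N$ be a box and let $U$ solve the quad equation on $\Z \times \mathcal{B}$, with parameters $\lambda_0 = 0, \lambda_1,\ldots,\lambda_N$ such that $\sum_i|\lambda_i| < \rho/8$. Assume that $(U,U_0,U_{0i}) \in K$ everywhere, for $i = 0,\ldots,N$. Then on the set $\cO$ of Proposition \ref{prop-maps}$(c)$ there is a unique holomorphic critical field $u: \cO \to M_r$ such that
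\[ U(\bn) = u_{|\bn|}\big(\bt(\bn)\big) \qquad \text{for all } \bn \in \Z \times \mathcal{B}. \]
\end{enumerate}
\end{thm}

\begin{proof}
$(a)$ For $f \in \cA$ we have $\partial_\lambda(f \circ \Psi_\lambda) = X(\lambda)(f \circ \Psi_\lambda)$. Since the $X_k$ commute, pullback by $\Phi_\lambda$ has the Taylor series $T\exp\sum_k \lambda^k X_k/k$. By \eqref{bianchi}, the sequences $u$, $\Phi_\lambda u$, $\Phi_\mu u$, $\Phi_\mu\Phi_\lambda u$ solve the quad equation. Hence $\ell(\lambda,\mu)$ is skew-symmetric and $\delta\ell = \Delta\vartheta$, so Theorem \ref{thm-native} applies with $I_0 = \{0\}$.

Here $\theta_0 = \psi(u_0,u_1;0) \cdot \delta u_0$. If a vector $e$ lies in the kernel of $\delta\theta_0$, the coefficient of $\delta u_1$ gives $\psi_y^{\mathsf T}\, \delta u_0(e) = 0$. As $\psi_y$ is invertible, $\delta\theta_0$ is non-degenerate. This proves that $(i)$ and $(ii)$ are equivalent.

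Proposition \ref{prop-maps}$(b)$ and Equation \eqref{bianchi} show that $(ii)$ implies $(iii)$. Conversely, $(iii)$ with $\lambda = 0$ says that $u(\bt + [\mu])$ solves \eqref{row} with $w = u(\bt)$ and parameter $\mu$. For small $\mu$ it lies within distance $r$ of $u(\bt)$, so it equals $\Psi_\mu(u(\bt))$. Now $(ii)$ follows from Proposition \ref{prop-maps}$(b)$.

$(b)$ For $\mathbf{k} \in \mathcal{B}$ define the sequence $w(\mathbf{k})_m = U(m - |\mathbf{k}|,\mathbf{k})$. It lies in $M$ by the assumption for $i=0$. The equations $U_i = F(U,U_0,U_{0i};0,\lambda_i)$ say that $w(\mathbf{k} + \fe_i)$ solves \eqref{row} with $w = w(\mathbf{k})$. They also give $|U_i - U_0| \leq C|\lambda_i| < r$. Thus $w(\mathbf{k} + \fe_i) = \Psi_{\lambda_i}(w(\mathbf{k}))$, and the claim follows from Proposition \ref{prop-maps}$(c)$ and part $(a)$.
\end{proof}

With finitely many times, the error decays geometrically in their number. Suppose that $0 \in \mathcal{B}$ and $\sum_i |n_i\lambda_i| < \rho/8$, and let $\varepsilon = \max_i|\lambda_i|/\rho$. Setting $t_k = 0$ for $k > p$ moves $\bt(\bn)$ by at most $\rho\varepsilon^p/4$ within the ball $\|\bt\| < \rho/4$, on which $u$ is $4C$-Lipschitz. So the first $p$ flows reproduce $U(\bn)$ with an error of at most $C\rho\,\varepsilon^p$.

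The discrete variable can be eliminated, as is well known on the level of equations \cite{De,Le}. Write the first flow as $\D_1 u_m = f(u_{m-1},u_m,u_{m+1})$, where $f(x,y,z) = \partial_\mu F(x,y,z;0,0)$.

\begin{cor}\label{cor-two}
Assume that $f_x$ and $f_z$ are invertible. Then, locally, the pair $(a,b) = (u_{-1},u_0)$ satisfies a hierarchy of evolutionary PDEs with space coordinate $t_1$. This hierarchy is equivalent to the multi-time Euler--Lagrange equations of a fully continuous native 2-form. In Theorem \ref{thm-main}$(b)$, the fields $a$ and $b$ interpolate $U$ exactly on the layers $|\bn| = -1$ and $|\bn| = 0$.
\end{cor}

\begin{proof}
The function $X_1^k b$ depends on $u_{-k},\ldots,u_k$ and has invertible derivative with respect to $u_k$. Likewise $X_1^k a$ depends on $u_{-k-1},\ldots,u_{k-1}$ and has invertible derivative with respect to $u_{-k-1}$. Hence the $X_1^k a$ and $X_1^k b$ are local coordinates for $\cA$. In these coordinates $X_1 = \D_1$ and the other $X_k$ define evolutionary PDEs.

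Take the coefficients of $(1+T)g$ and $(1+T)\theta$ with positive indices. They satisfy \eqref{cpair}, which is all that the proof of Theorem \ref{thm-native} needs. We apply it with $I_0 = \{1\}$. We have $\theta_1 = p \cdot \delta a$, where
\[ p = \psi_y(u_{-1},u_0;0)\, f(u_{-1},u_0,u_1) + \psi_\lambda(u_{-1},u_0;0). \]
Since $\partial p/\partial u_1 = \psi_y f_z$ is invertible, the differentials of $a$, $b$, $p$ and $Tp$ are independent. Therefore $\delta(1+T)\theta_1 = \delta p \wedge \delta a + \delta(Tp) \wedge \delta b$ is non-degenerate. The last statement is part of Theorem \ref{thm-main}$(b)$.
\end{proof}

\section{Examples}
\label{sec-ex}

\subsection{Lagrangian 1-forms}

A discrete 1-form $L(q,\tilde q;\lambda)$ defines symplectic maps $\Phi_\lambda: (q,p) \mapsto (\tilde q,\tilde p)$ through $p = -\partial L/\partial q$ and $\tilde p = \partial L/\partial\tilde q$. Consistency of its corner equations corresponds to commutativity of these maps \cite{Su}. Suppose that they commute, are holomorphic in all variables, and satisfy $\Phi_0 = \id$. Then Proposition \ref{prop-maps} applies to any compact subset $M$ of phase space. For small parameters, every discrete solution in $M$ lies exactly on a solution of the hierarchy.

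Equation \eqref{pair} holds with $\vartheta = p \cdot \delta q$, so after adding a function of $\lambda$ to $L$ we may assume that $\ell$ is holomorphic at $\lambda = 0$. Formula \eqref{native} gives
\[ \cL_i = p \cdot \D_i q - H_i, \qquad \sum_{i \geq 1} \lambda^{i-1} H_i = -\frac{\partial L}{\partial\lambda} \circ \Phi_\lambda^{-1} . \]
That $\partial L/\partial\lambda$ generates the integrals is the spectrality property of \cite{KS,Su}. For the Toda lattice, exact interpolation already follows from the factorization formulas recalled in \cite[Section 3]{V1}. The argument here needs no Lax representation.

\subsection{The ABS list}

Let $Q(x,y,\tilde y,z;\alpha,\beta) = 0$ be one of the equations of \cite[Theorem 1]{ABS}, where $(x,y,\tilde y,z) = (U,U_i,U_j,U_{ij})$. We take Q4 in the Jacobi form of \cite{Hi}, with modulus $\nu$:
\begin{align*}
Q &= \sn\alpha\,(xy + \tilde y z) - \sn\beta\,(x\tilde y + yz) \\
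&\quad - \sn(\alpha-\beta)\big( xz + y\tilde y - \sn\alpha\sn\beta\,(1 + \nu^2 xy\tilde y z) \big).
\end{align*}
By \cite[Propositions 3 and 5]{ABS},
\begin{equation}\label{biquad}
QQ_{\tilde y z} - Q_{\tilde y}Q_z = k(\alpha,\beta)\,h(x,y;\alpha),
\end{equation}
where $h$ is a symmetric biquadratic polynomial and $k(\beta,\alpha) = -k(\alpha,\beta)$. Put $\alpha = \alpha_0 + \lambda$ and $\beta = \alpha_0 + \mu$.

\begin{prop}\label{prop-abs}
For generic $\alpha_0$, every ABS equation satisfies the assumptions of Theorem \ref{thm-main} and Corollary \ref{cor-two} on
\[ \Omega = \{ (x,y,z) \mid x \neq z,\ h(x,y;\alpha_0)\,h(y,z;\alpha_0) \neq 0 \}. \]
\end{prop}

We verify the assumptions first for the equation and then for its Lagrangian.

\subsubsection{Equation}

Inspection of the list shows that
\[ Q(x,y,\tilde y,z;\alpha,\alpha) = \gamma\,(x-z)(y - \tilde y), \]
where $\gamma = 1$ for H1 and H2, $\gamma = \alpha$ for H3, Q1, Q2 and A1, $\gamma = \pm\alpha(\alpha^2-1)$ for Q3 and A2, and $\gamma = \sn\alpha$ for Q4. So on $\Omega$ we can solve for $\tilde y$, and $\tilde y = y$ when $\alpha = \beta$. The flip is an involution by the symmetry of $Q$. Hence the equation is regular.

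On a cube on which all six face equations hold, both sequences of flips take the path $(U,U_1,U_{12},U_{123})$ to $(U,U_3,U_{23},U_{123})$. By consistency around the cube, a generic path lies on such a cube. The flips are rational in the fields, so the equation is consistent in our sense.

The first flow is given by
\[ f(x,y,z) = \frac{Q_\beta(x,y,y,z;\alpha_0,\alpha_0)}{\gamma\,(x-z)} , \]
a Volterra-type lattice as in \cite{AS,LPSY}. Setting $\tilde y = y$ and $z = x$ in \eqref{biquad} and differentiating in $\beta$ at $\beta = \alpha$ gives $\gamma\,Q_\beta(x,y,y,x) = k_\beta\, h(x,y)$. For each equation in the list the left hand side is a nonzero polynomial, so $k_\beta \neq 0$. Since $Q_\beta$ is affine in $x$ and in $z$, we get
\[ f_z = \frac{k_\beta\, h(x,y;\alpha_0)}{\gamma^2(x-z)^2}, \qquad f_x = -\frac{k_\beta\, h(y,z;\alpha_0)}{\gamma^2(x-z)^2}, \]
and neither vanishes on $\Omega$.

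\subsubsection{Pluri-Lagrangian structure}

Choose $\psi$ with $\psi_y = 1/h(x,y;\alpha)$. Up to normalization, this corresponds to the short leg of the known Lagrangians \cite{ABS,BS,XNL}. On $Q = 0$, Equation \eqref{biquad} and the symmetries of the square give
\begin{align*}
k\,h(x,y;\alpha) &= -Q_{\tilde y}Q_z, & k\,h(\tilde y,z;\alpha) &= -Q_xQ_y, \\
k\,h(x,\tilde y;\beta) &= Q_yQ_z, & k\,h(y,z;\beta) &= Q_xQ_{\tilde y}.
\end{align*}
For $\alpha \neq \beta$ it follows that
\begin{align*}
\delta\Delta\vartheta &= \frac{\delta y \wedge \delta x}{h(x,y;\alpha)} + \frac{\delta z \wedge \delta y}{h(y,z;\beta)} - \frac{\delta z \wedge \delta\tilde y}{h(\tilde y,z;\alpha)} - \frac{\delta\tilde y \wedge \delta x}{h(x,\tilde y;\beta)} \\
&= \frac{k}{Q_xQ_yQ_{\tilde y}Q_z}\,(Q_x\delta x + Q_z\delta z) \wedge (Q_y\delta y + Q_{\tilde y}\delta\tilde y).
\end{align*}
The two factors add up to $\delta Q = 0$, so their product vanishes. By continuity $\delta\Delta\vartheta = 0$ also for $\alpha = \beta$. This completes the proof of Proposition \ref{prop-abs}.

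For H1 we have $Q = (x-z)(y-\tilde y) + \beta - \alpha$, $\psi = y$ and $\ell = (\lambda - \mu)\big( \frac{x}{x-z} + \log(x-z) \big)$. With $f_m = (u_{m-1} - u_{m+1})^{-1}$, the first two flows are $\D_1 u_0 = f_0$ and $\D_2 u_0 = f_0^2(f_{-1} + f_1)$. Formula \eqref{Lij} gives
\begin{align*}
\cL_{01} &= -u_1\D_1 u_0 + \log f_0 - 1, \\
\cL_{02} &= -u_1\D_2 u_0 + f_{-1}f_0, \\
\cL_{12} &= f_0^2(f_{-1} + f_1)\D_1 u_{-1} - f_0\D_1 f_{-1} - f_0\D_2 u_{-1} - f_{-1}f_0^2f_1 .
\end{align*}
A 2-form for the first two flows of this hierarchy was found directly in \cite[Section 5]{SlV}.

For H2 we have $Q = (x-z)(y-\tilde y) + (\beta-\alpha)(x+y+\tilde y+z) + \beta^2 - \alpha^2$ and $\psi = \log(x+y+\alpha)$. Here $f = (x + 2y + z + 2\alpha_0)/(x-z)$, and at $\lambda = \mu = 0$ one finds
\[ \partial_\mu\Delta\vartheta = \delta\big( (1-f)\log(y+z+\alpha_0) - 2\log(x-z) \big). \]
Up to a constant, the first coefficient is therefore
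\[ \cL_{01} = (1 - \D_1 u_0)\log(u_0 + u_1 + \alpha_0) - 2\log(u_{-1} - u_1). \]

\subsection{Potential KdV}

Finally we apply Theorem \ref{thm-native} with $T = \id$ to the lattice potential KdV equation, in the form used in \cite{V1}. We write $x = t_1$.

\subsubsection{Equation}

The equation reads
\begin{equation}\label{lpkdv}
U_{12} = U + \frac{(\lambda+\mu)W}{1 - \lambda\mu W}, \qquad W = \frac{U_1 - U_2}{\lambda - \mu}.
\end{equation}
At first order in $\mu$ it gives the B\"acklund transformation $w = \lambda\big(u_x + \frac12 w_x - \frac12 w^2\big)$ for $w = T_\lambda u - u$. This has a unique power series solution,
\[ w = \lambda u_x + \tfrac12\lambda^2 u_{xx} + \lambda^3\big(\tfrac14 u_{xxx} - \tfrac12 u_x^2\big) + \ldots . \]
By the permutability theorem \cite{WE}, the series $U_{12}$ in \eqref{lpkdv} is a $\mu$-transform of $U_1$ and a $\lambda$-transform of $U_2$. By uniqueness the substitutions $u \mapsto u + w$ commute. Their logarithms $\sum_k \lambda^k X_k/k$ thus define an evolutionary hierarchy, which starts with $X_1 u = u_x$, $X_2 u = 0$ and $X_3 u = \frac14 u_{xxx} - \frac32 u_x^2$.

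\subsubsection{Pluri-Lagrangian structure}

For $\vartheta = U_1\,\delta U$ we have $\Delta\vartheta = (\lambda-\mu)(W\delta U + U_{12}\,\delta W) = \delta\ell$, where
\[ \ell = (\lambda - \mu)\,UW + (\lambda^2 - \mu^2)\sum_{n \geq 2} (\lambda\mu)^{n-2}\,\frac{W^n}{n}. \]
This series does not have positive degree in $\lambda$ and $\mu$, and no correction is needed. We find $\theta_1 = u_x\,\delta u$, so $\delta\theta_1$ is non-degenerate. Hence \eqref{native} is native at every order, and its critical fields are exactly the solutions of the hierarchy. For example, $g_{13} = \frac12 u_x^3 + \frac14(u_{xx}^2 + u_xu_{xxx})$ and
\[ \cL_{13} = -u_x u_{t_3} - u_x^3 + \tfrac12 u_xu_{xxx} + \tfrac14 u_{xx}^2 . \]
Up to a sign, the rescaling of the times and an $x$-derivative, this is the coefficient obtained in \cite[Table 1]{V1} after eliminating alien derivatives.

\section{Conclusion}

Expanding around a generic parameter value makes the continuum limit of a regular consistent quad equation exact. Differentiating its Lagrangian with respect to the parameters gives a native 2-form whose Euler--Lagrange equations are precisely the limit hierarchy. Both statements hold for the entire ABS list.

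Some restrictions remain. The interpolation theorem requires nearby parameters and solutions that stay in a compact non-degenerate region. For quad equations in the embedding of \cite{V1} the native limit is still formal, and the linear example in Section \ref{sec-miwa} shows that convergence fails there for general analytic data. For $d \geq 3$, Theorems \ref{thm-formal} and \ref{thm-native} apply, but we have not proved that discrete solutions can be interpolated.

\appendix
\section{Existence of the boundary form}
\label{app}

\begin{proof}[Proof of Lemma \ref{lemma-boundary}]
Let $\cV$ be the space of finite sums $\sum a\,\delta v$, where $a \in \cA$ and $v$ runs over all shifts and derivatives of $u$, including time derivatives. For $i \geq 1$ put $\D_i(a\,\delta v) = (X_i a)\,\delta v + a\,\delta(\D_i v)$. There are two restriction maps. The first sends a 1-form in the field variables to $\cV$ by evaluating its coefficients on the hierarchy. The second sends $\cV$ to 1-forms in the variables of $\cA$ by evaluating the $\delta v$ as well. Both commute with $T$ and the $\D_i$, hence with $\Delta$ and $\kappa$. By assumption the image of $\delta\Delta L$ in $\cV$ is zero, so the image $\xi$ of $\kappa\,\delta L$ is $\d$-closed.

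Let $R = \C[\D_0,\D_1,\ldots]$ be the polynomial ring. The complex of differential forms with coefficients in $\cV$ is obtained by applying $\mathrm{Hom}_R(\,\cdot\,,\cV)$ to the Koszul resolution of $\C$. Its cohomology in degree $d$ is therefore $\mathrm{Ext}_R^d(\C,\cV)$.

The operator $\D_i$ sends $a\,\delta v$ to $a\,\delta(\D_i v)$ plus a term of lower order. So $\cV$ is a free module over $\C[\D_1,\ldots,\D_{d+1}]$, generated by the $a\,\delta v$ in which $a$ runs over a basis of $\cA$ and $v$ contains none of these derivatives. In particular $\D_1,\ldots,\D_{d+1}$ is a regular sequence on $\cV$. By \cite[Lemma 1.2.4]{BH},
\[ \mathrm{Ext}_R^d(\C,\cV) \cong \mathrm{Hom}_R\big(\C,\ \cV/(\D_1,\ldots,\D_d)\cV\big), \]
and this is zero because $\D_{d+1}$ acts injectively on the quotient. Hence $\xi$ is exact. Applying the second restriction map gives $\kappa\,\delta\ell = \bar\d\theta$ for some $\theta$. By Lemma \ref{lemma-kappa}, $\vartheta = \kappa^{-1}\theta$ satisfies $\delta\ell = \Delta\vartheta$.
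\end{proof}

\end{document}
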